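# A short proof of Heckel's theorem on the chromatic–cochromatic gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that $\chi(G_{n,1/2})-\zeta(G_{n,1/2})>n^{0.51}$ with probability tending to 1 along an infinite sequence of $n$. This implies Heckel's theorem that the gap is not bounded by $c\sqrt n\log\log n/\log^3 n$. The proof deletes a maximum packing of large cliques. It uses two counting estimates, Harris's inequality and the bounded differences inequality, and assumes no result about colouring random graphs.

## 1. Introduction

The cochromatic number $\zeta(G)$ is the least number of parts in a partition of $V(G)$ into cliques and independent sets. Let $G_n=G_{n,1/2}$ be the random graph on $[n]$, and put

$$D_n=\chi(G_n)-\zeta(G_n).$$

Erdős and Gimbel [2] asked whether $D_n\to\infty$ with high probability (whp). Heckel proved the following.

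**Theorem A** (Heckel [5]). *There is a constant $c>0$ such that, if the integers $g(n)$ satisfy $\mathbb P(D_n\le g(n))>0.999$, then for infinitely many $n$,*

$$g(n)>c\,\frac{\sqrt n\,\log\log n}{\log^3 n}.$$

**Previous proofs.** Heckel's proof is a short reduction to a deep theorem on the non-concentration of $\chi(G_n)$. That theorem combines the coupling argument of Heckel and Riordan [8] with the second moment analysis of colourings by Heckel and Panagiotou [7]. Steiner [13] independently found the same reduction and obtained a version with $n^{1/2-\varepsilon}$.

Stronger bounds are now known. Heckel [6] proved that $D_n\ge n^{1-\varepsilon}$ whp for roughly 95% of all $n$, again using [7]. Petkov [11] proved that $D_n\ge 0.063\,n/(\ln n)^3$ whp along all integers, which answers the question of Erdős and Gimbel. Each of these routes to Theorem A rests on a long second moment calculation over pairs of vertex partitions.

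**What is new.** We give a short, self-contained proof of the following statement.

**Theorem 1.** *For infinitely many $n$,*

$$\mathbb P\big(D_n\le n^{0.51}\big)\le \exp\big(-n^{0.02}/2\big).$$

If $g$ is as in Theorem A, then $g(n)>n^{0.51}$ for every sufficiently large $n$ supplied by Theorem 1. So Theorem A follows, with any $c>0$ and with any positive constant in place of $0.999$.

The bound in Theorem 1 is weaker than those of [6, 11]; the contribution is the proof. It needs no non-concentration theorem, no second moment for colourings and no optimisation over colour class sizes. It does not even need the order of magnitude of $\chi(G_n)$.

**The idea.** Using a clique on $a$ vertices as a class costs one colour and removes $a$ vertices. This is profitable wherever $\mathbb E\chi(G_n)$, as a function of $n$, has slope greater than $1/a$. A first moment lower bound on $\chi$ forces this to happen at some $n$ where $G_n$ has many more than $\sqrt n$ disjoint $a$-cliques.

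Comparing the slope with $1/a$ is an idea from the non-concentration papers [4, 8], where it is applied to independent sets. Harris's inequality also appears in [5, 13], where it compares a graph with its complement. Our two counting estimates are standard, and we prove both: the clique count is in the style of Bollobás and Erdős [1], and the lower bound on $\chi$ is a special case of the argument of Panagiotou and Steger [10]. The last step is the vertex exposure argument of Shamir and Spencer [12].

**Tools.** We use two textbook inequalities.

* **Harris's inequality** [3]. If $Y$ is an increasing function of the edge set of $G_n$, and $\mathcal D$ is a decreasing event of positive probability, then $\mathbb E[Y\mid\mathcal D]\le\mathbb EY$.
* **Bounded differences** [9]. If $Y$ is a function of $n$ independent variables, and changing any one of them changes $Y$ by at most $2$, then $\mathbb P(Y\le\mathbb EY-t)\le e^{-t^2/(2n)}$ for all $t>0$.

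## 2. The proof

Write $f(n)=\mathbb E\chi(G_n)$, with $f(0)=0$. For an integer $a\ge2$, let $M=M(n,a)$ be the maximum number of vertex-disjoint $a$-cliques in $G_n$. All asymptotic notation refers to $a\to\infty$.

Fix $C=0.3105$. This constant satisfies $eC<1$ and

$$(2+\sqrt2)\,C=1.0601\ldots<1.0606\ldots=3/\sqrt8, \tag{1}$$

$$\sqrt2\,eC=1.1936\ldots>1.1933\ldots=2^{0.255}. \tag{2}$$

### Deleting cliques

**Lemma 2.** *For all $n$ and $a\ge 2$, we have $\mathbb E\zeta(G_n)\le\mathbb E\big[M+f(n-aM)\big]$.*

*Proof.* List all families of pairwise disjoint $a$-subsets of $[n]$ in order of non-increasing cardinality, ending with the empty family. Call a family *present* if all its members are cliques. Let $\mathbf F$ be the first present family, so that $|\mathbf F|=M$.

Fix a possible value $F$ of $\mathbf F$, and let $U$ be the set of vertices that $F$ does not cover. Condition on the status of all pairs not contained in $U$, in any way consistent with $\mathbf F=F$. Then $F$ is present, and $G_n[U]$ is still distributed as $G_{|U|}$. The event $\mathbf F=F$ now says exactly that no earlier family is present, which is a decreasing event in $G_n[U]$. Applying Harris's inequality and averaging over the conditioning gives

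$$\mathbb E\big[\chi(G_n[U])\mid \mathbf F=F\big]\le f(n-a|F|).$$

When $\mathbf F=F$, we have $\zeta(G_n)\le|F|+\chi(G_n[U])$. Averaging over $F$ proves the lemma. ∎

### Counting disjoint cliques

**Lemma 3.** *Uniformly for $n\ge Ca2^{a/2}$, we have $\mathbb EM\ge(\sqrt2\,eC-o(1))^a$.*

*Proof.* We use only the first $m=\lfloor Ca2^{a/2}\rfloor$ vertices. Since $(a!)^{1/a}\sim a/e$, the expected number of $a$-cliques in $G_m$ is

$$\mu=\binom ma2^{-\binom a2}=(\sqrt2\,eC+o(1))^a.$$

Condition on a given $a$-set $A$ being a clique. For $1\le i\le a-1$, the expected number of $a$-cliques with exactly $i$ vertices outside $A$ is

$$T_i=\binom ai\binom{m-a}{i}2^{-i(a-i)-\binom i2}\le\binom ai^2(eC)^i\,2^{-i(a-1-i)/2}.$$

Here we used $\binom{m-a}i\le(em/i)^i$ and $(a/i)^i\le\binom ai$.

In particular, $T_{a-1}\le a^2(eC)^{a-1}$. For $i\le a-2$, put $j=\min(i,a-1-i)\ge1$. Then $\binom ai\le a^{j+1}\le a^{2j}$ and $i(a-1-i)\ge j(a-1)/2$, so $T_i\le(a^42^{-(a-1)/4})^j$. Hence, for large $a$,

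$$\sum_{i=1}^{a-1}T_i\le a^2(eC)^{a-1}+a^52^{-(a-1)/4}=o(1).$$

So the expected number of $a$-cliques of $G_m$ that meet no other $a$-clique of $G_m$ is $(1-o(1))\mu$. These cliques are pairwise disjoint. ∎

### Finding a steep point

Put $s_a=1/a+1/a^3$.

**Lemma 4.** *For infinitely many $a$, there is an integer $n$ with $Ca2^{a/2}\le n\le a2^{a/2}$ such that*

$$f(n)-f(n-j)\ge s_a\,j\qquad\text{for all integers }0\le j\le n. \tag{3}$$

*Proof.* Let $H_a$ be the maximum of $f(n)-s_an$ over the integers $0\le n\le a2^{a/2}$, and let $n_a$ attain it. Then $n_a$ satisfies (3). It remains to show that $n_a\ge Ca2^{a/2}$ for infinitely many $a$. Write $u_a=2^{a/2}/a$.

We first bound $H_a$ from below. Let $a$ be large, and put $r=a-3$ and $k=\lfloor(1-2/r)2^{r/2}\rfloor$. There are at most $k^{rk}/k!$ partitions of $[rk]$ into $k$ nonempty parts. By convexity, each has at least $k\binom r2$ pairs inside its parts. Using $k!\ge(k/e)^k$, we get

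$$\mathbb P\big(\chi(G_{rk})\le k\big)\le\frac{k^{rk}}{k!}\,2^{-k\binom r2}\le\Big(e\,\big(k2^{-r/2}\big)^{r-1}\Big)^k\le2^{-k},$$

where the last step holds because $e(1-2/r)^{r-1}\to1/e$. Thus $f(rk)\ge(k+1)(1-2^{-k})\ge k$. Since $rk\le a2^{a/2}$, it follows that

$$H_a\ge k-s_ark=(3+o(1))\frac ka=\Big(\frac3{\sqrt8}+o(1)\Big)u_a. \tag{4}$$

Now suppose that $n_a<Ca2^{a/2}$ for all large $a$. Then $n_a\le(a-1)2^{(a-1)/2}$, so $H_{a-1}\ge f(n_a)-s_{a-1}n_a$. As $s_{a-1}-s_a\sim a^{-2}$, this gives

$$H_a-H_{a-1}\le(s_{a-1}-s_a)\,n_a\le(C+o(1))\,u_a.$$

We have $u_a\sim(2+\sqrt2)(u_a-u_{a-1})$ and $u_a\to\infty$. Telescoping therefore yields

$$H_a\le\big((2+\sqrt2)\,C+o(1)\big)u_a.$$

By (1), this contradicts (4). ∎

### Proof of Theorem 1

Take $a$ and $n$ as in Lemma 4, with $a$ large. This gives arbitrarily large values of $n$. By Lemma 2, then (3), then Lemma 3,

$$\mathbb ED_n\ge\mathbb E\big[f(n)-f(n-aM)-M\big]\ge(as_a-1)\,\mathbb EM=\frac{\mathbb EM}{a^2}\ge(\sqrt2\,eC-o(1))^a.$$

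On the other hand, $n\le a2^{a/2}$ gives $2n^{0.51}\le(2^{0.255}+o(1))^a$. So (2) implies that $\mathbb ED_n\ge2n^{0.51}$ once $a$ is large enough.

The graph $G_n$ is determined by $n$ independent variables, namely the sets of edges from each vertex to the earlier vertices. Deleting a vertex lowers each of $\chi$ and $\zeta$ by $0$ or $1$. Hence changing the edges at one vertex changes each of them by at most $1$, and changes $D_n$ by at most $2$. The bounded differences inequality with $t=n^{0.51}$ gives

$$\mathbb P\big(D_n\le n^{0.51}\big)\le\mathbb P\big(D_n\le\mathbb ED_n-n^{0.51}\big)\le\exp\big(-n^{0.02}/2\big).$$

This proves Theorem 1, and with it Theorem A. ∎
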